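\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}
\setlist[enumerate]{label=\arabic*)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}

\title{Twice-marked ladders \& Brill--Noether generality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pflueger and Solomon built Brill--Noether general graphs by chaining together cycles and evenly marked theta graphs. We find the optimal torsion bound for such chains, and we replace theta graphs by ladders of arbitrary genus. This gives explicit $2$-connected graphs in every genus whose Brill--Noether loci all have the expected dimension. We also classify, in all genera, the trivalent metric graphs with two marked edge points on which every divisor is submodular, and we compute all of their transmission permutations. In the other direction, metric graphs whose Brill--Noether loci have the expected dimension turn out to have bounded treewidth.
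\end{abstract}

\section{Introduction}

This paper continues the search, taken up by Pflueger and Solomon in \cite{PS}, for graphs whose divisors behave like those on a general algebraic curve. Their examples are assembled from blocks of genus one and two. We supply blocks of every genus and determine how much torsion a chain of blocks can tolerate. We first recall the setting; conventions are collected in Section \ref{ssec:conv}.

\subsection{Brill--Noether general graphs}

Write $\rho(g,r,d)=g-(r+1)(g-d+r)$, and let $W^r_d$ be the set of divisor classes of degree $d$ and rank at least $r$.

\begin{defi}
A finite or metric graph of genus $g$ is \emph{Brill--Noether general} if $W^r_d=\emptyset$ whenever $r\ge0$ and $\rho(g,r,d)<0$. A metric graph is \emph{strongly Brill--Noether general} if, in addition, $\dim W^r_d\le\rho(g,r,d)$ whenever $r\geq 0$ and $\rho(g,r,d)\ge0$.
\end{defi}

The first notion is the one used in \cite{PS}. Generic chains of cycles satisfy both \cite{CDPR}. More precisely, a chain of cycles with finite torsion orders $k_i$ is strongly general if and only if $k_i>\min\{i,g+1-i\}$ for $1<i<g$ \cite[Theorem 1.1]{Pfl17}. The paper \cite{PS} added chains of cycles and theta graphs. More recently, Mascuch and Teixidor i Bigas \cite{MT} showed that generic chains of theta graphs glued at their trivalent vertices have the gonality of a general curve. Negative results appear in \cite{LPP,Jen,KKW,Oss}.

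\subsection{Marked graphs and transmission permutations}

Put $h(D)=r(D)+1$. Let $v$ be a point and $B$ a divisor of degree $g-1$. The \emph{Weierstrass partition} $\lambda(B,v)$ has Young diagram
\[
\{(a,b)\in\Z_{\ge0}^2:\ h(B+(a-b)v)>a\}.
\]
A once-marked graph $(\Gamma,v)$ is \emph{Brill--Noether general} if all these partitions have size at most $g$.

Now mark two points $u,v$. A divisor $D$ is \emph{submodular} if every twist $D'=D+nu-mv$ satisfies
\[
h(D')+h(D'-u-v)\ge h(D'-u)+h(D'-v).
\]
By \cite[Proposition 2.3]{Pfl22}, this holds if and only if there is a permutation $\tau_D$ of $\Z$, the \emph{transmission permutation}, satisfying the following equivalent identities for all $n,m$:
\begin{equation}\label{eq:tau}
h(D+nu-mv)=\#\{\ell\ge m:\tau_D(\ell)\le n\},\qquad
h(K-D-nu+mv)=\#\{\ell<m:\tau_D(\ell)>n\}.
\end{equation}
If $ku\sim kv$, then $\inv_k(\tau_D)$ denotes the number of inversions of $\tau_D$ up to translation by $(k,k)$. The graph has \emph{$k$-general transmission} if $ku\sim kv$ and every $D$ is submodular with $\inv_k(\tau_D)\le g$.

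The \emph{chain} of twice-marked graphs $(\Gamma_i,u_i,v_i)$, $1\le i\le N$, is formed by gluing each $v_i$ to $u_{i+1}$. It is marked at $u=u_1$ and $v=v_N$. We write $g_i$ for the genus of $\Gamma_i$ and $g=\sum g_i$.

The construction in \cite{PS} rests on two theorems. The first \cite[Theorem 1.12]{PS} concerns a theta graph marked in the interiors of two different strands: all divisors are submodular, and there is $k$-general transmission if the marked points cut their strands in the same ratio. The second \cite[Theorem 1.13]{PS} says that a chain of graphs with $k_i$-general transmission is Brill--Noether general if $k_i>\min\{g_1+\dots+g_i,\ g_i+\dots+g_N\}$ for all $i$. We strengthen both.

\subsection{Summary of results}

\begin{defi}
A \emph{crossed ladder} consists of two internally disjoint paths from $u$ to $v$, the upper and lower \emph{rails}, together with pairwise disjoint edges, the \emph{rungs}. Each rung joins the interior of one rail to the interior of the other. Two rungs \emph{cross} if their ends occur in opposite orders on the two rails, and we require each rung to cross at most one other. A \emph{ladder} is a crossed ladder with no crossings.

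The rungs of a ladder of genus $g$ cut the rails into segments of lengths $\ell^+_1,\dots,\ell^+_g$ and $\ell^-_1,\dots,\ell^-_g$. The ladder is \emph{evenly marked of order $k$} if there are coprime positive integers $\alpha,\beta$ with $\alpha+\beta=k$ and $\ell^+_t/\ell^-_t=\alpha/\beta$ for all $t$. The rungs may have any lengths.
\end{defi}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3]
\draw (0,0)--(1,.5)--(5,.5)--(6,0)--(5,-.5)--(1,-.5)--cycle;
\draw (1,.5)--(1,-.5) (2,.5)--(2,-.5) (5,.5)--(5,-.5) (3,.5)--(4,-.5);
\draw[white,line width=5pt] (3.3,-.2)--(3.7,.2);
\draw (3,-.5)--(4,.5);
\node[left] at (0,0) {$u$}; \node[right] at (6,0) {$v$};
\foreach \t in {1,...,6} \node at (\t-.5,-.85) {\small $\t$};
\end{tikzpicture}
\caption{A crossed ladder of genus $6$, with its gates numbered as in Section \ref{sec:submod}. Gate $4$ is a square.}
\label{fig}
\end{figure}

Ladders of genus $1$ are cycles, and ladders of genus $2$ are the marked theta graphs above. So the next two theorems extend \cite[Theorem 1.12]{PS} to all genera.

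\begin{theorem}\label{thm:class}
Let $\Gamma$ be a metric graph with all valences at most $3$, and let $u\neq v$ be points of valence at most $2$. The following are equivalent.
\begin{enumerate}
\item Every divisor on $(\Gamma,u,v)$ is submodular.
\item Every path from $u$ to $v$ meets every cycle.
\item Contracting the bridges turns $(\Gamma,u,v)$ into a point or a chain of crossed ladders.
\end{enumerate}
\end{theorem}

On these graphs, with arbitrary edge lengths, Theorems \ref{thm:tab} and \ref{thm:perm} compute the rank and the transmission permutation of every divisor.

\begin{theorem}\label{thm:ladders}
\leavevmode
\begin{enumerate}
\item An evenly marked ladder of order $k$ has $k$-general transmission.
\item A chain of ladders is strongly Brill--Noether general if its edge lengths avoid finitely many rational hyperplanes, which depend only on its combinatorial type.
\end{enumerate}
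\end{theorem}

For chains, the correct torsion threshold is
\[
\kappa_i=\min\bigl\{g_1+\dots+g_i,\ \ g_i+\dots+g_N,\ \ \lceil g/2\rceil\bigr\}.
\]
We also need less than $k$-general transmission. Call a twice-marked graph of genus $g$ \emph{$k$-thin} if
\[
\sum_{n=0}^{k-1}h\bigl(B+n(u-v)\bigr)\le g\qquad\text{for every $B$ of degree $g-1$.}
\]
This follows from $k$-general transmission (Lemma \ref{lem:thin}), and it assumes neither submodularity nor $ku\sim kv$.

\begin{theorem}\label{thm:chain}
Let $(\Gamma,u,v)$ be a chain of finite or metric graphs in which $(\Gamma_i,u_i,v_i)$ is $k_i$-thin for each $i$.
\begin{enumerate}
\item The marked graph $(\Gamma,v)$ is Brill--Noether general provided that $k_i>g_1+\dots+g_i$ for each $i$.
\item The graph $\Gamma$ is Brill--Noether general provided that $k_i>\kappa_i$ for each $i$.
\end{enumerate}
\end{theorem}

For $N=1$ the condition in 2) reads $k\ge\frac12g+1$, so this is the refinement predicted in \cite[Remark 1.14]{PS}. The threshold is optimal in the following sense.

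\begin{theorem}\label{thm:sharp}
Let $\Gamma$ be a chain of metric graphs of positive genus in which $(\Gamma_i,u_i,v_i)$ has $k_i$-general transmission.
\begin{enumerate}
\item If $k_i\le\kappa_i$ for some $i$, then $\Gamma$ is not strongly Brill--Noether general. If moreover $g$ is odd, and either $g_i\ge2$ or $k_i=\kappa_i$, then $\Gamma$ is not even Brill--Noether general.
\item If all the $\Gamma_i$ are evenly marked ladders, then $\Gamma$ is strongly Brill--Noether general if and only if $k_i>\kappa_i$ for all $i$.
\end{enumerate}
\end{theorem}

In particular, the chains of cycles and evenly marked theta graphs in \cite{PS} satisfy the dimension statement anticipated in \cite[Remark 1.4]{PS}.

\begin{example}
Take the ladder of genus $g$ whose rungs and upper segments have length $1$ and whose lower segments have length $\lceil g/2\rceil$. It is evenly marked of order $\lceil g/2\rceil+1$, hence strongly Brill--Noether general. To our knowledge these are the first explicit $2$-connected Brill--Noether general graphs in all genera. Example \ref{eg:triple} gives subdivisions of $3$-edge-connected graphs.
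\end{example}

All of these graphs are long and narrow. Our last result shows that narrowness is forced.

\begin{theorem}\label{thm:tw}
There is an absolute constant $c$ such that every strongly Brill--Noether general metric graph has treewidth at most $c$.
\end{theorem}

\begin{rema}
We do not know whether Theorem \ref{thm:ladders}, part 2), extends to crossed ladders, nor whether Theorem \ref{thm:tw} holds without the word ``strongly.''
\end{rema}

\section{Background}

\subsection{Conventions and useful facts}\label{ssec:conv}

Graphs are connected, and are metric unless we say otherwise. Ranks on a finite loopless graph agree with ranks on the metric graph with unit edge lengths \cite{HKN,Luo}. Hence submodularity, $k$-general transmission and Brill--Noether generality pass from a metric graph with integer lengths to the corresponding finite graph. Contracting bridges does not change ranks. We write $[p]=\{0,\dots,p-1\}$ and
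\[
B_n=B+n(u-v).
\]
Besides Riemann--Roch, $h(D)-h(K-D)=\deg D-g+1$, we use the following results.

\begin{enumerate}[label=(F\arabic*)]
\item To compute ranks, it suffices to subtract divisors supported on the vertices of a loopless model \cite{Luo}. So if $p\ge2$ and $h(D-w)\ge p-1$ for all such vertices $w$, then $h(D)\ge p$.
\item If $\Gamma$ is obtained by gluing finite or metric graphs $\Gamma_1,\Gamma_2$ at a point $x$, and $D_i$ is a divisor on $\Gamma_i$, then $h_\Gamma(D_1+x+D_2)\le h_{\Gamma_1}(D_1)+h_{\Gamma_2}(D_2)$ \cite[Proposition 3.15]{Pfl22}.
\item On any once-marked metric graph of genus $g$, every partition of size at most $g$ is contained in a Weierstrass partition \cite[Propositions 4.2 and 5.1]{Pfl17}.
\item The loci $W^r_d$ are polyhedral \cite{LPP}.
\end{enumerate}

\subsection{Orientations}

Our method is to represent divisors by orientations and to reverse directed paths, an approach to ranks due to Backman \cite{Bac}. An \emph{orientation} $O$ of $\Gamma$ is an orientation of some finite model, which we subdivide freely. Its divisor is $D_O=\sum_x(\operatorname{indeg}(x)-1)x$, of degree $g-1$. We say that $O$ \emph{represents} any divisor equivalent to $D_O$. Reversing a directed cycle preserves $D_O$, reversing a directed path from $x$ to $y$ gives $D_O+x-y$, and reversing everything gives $K-D_O$. We call $O$ \emph{$x$-connected} if every point is reachable from $x$ by a directed path. An edge is \emph{cyclic} if it lies on a directed cycle.

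Real $1$-chains carry the inner product $\langle\xi,\eta\rangle=\sum_e|e|\,\xi(e)\eta(e)$, where $|e|$ denotes length. The slopes of a rational function $f$ form an integral chain $df$. It is orthogonal to $H_1(\Gamma,\R)$, and the boundaries $\partial\,df$ are the principal divisors. Let $\eps_O$ be half the sum of the directed edges of $O$, so that $\partial\eps_O=D_O-\frac12K$. The next lemma is known \cite{BN,MZ,Gio,ABKS,Bac}; we prove 2) in the form we need.

\begin{lemma}\label{lem:or}
\leavevmode
\begin{enumerate}
\item For any point $x$, every divisor of degree $g-1$ is represented by an $x$-connected orientation.
\item If $D_O\sim D_{O'}$, then $\eps_O-\eps_{O'}=z+df$, where $f$ is a rational function and $z$ is a sum of edge-disjoint directed cycles of $O$ that are reversed in $O'$. Moreover, $O$ and $O'$ have the same cyclic edges.
\item We have $h(D_O)>0$ if and only if $O$ has a directed cycle.
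\end{enumerate}
\end{lemma}

\begin{proof}
For 1) and 3), see \cite{MZ,ABKS}. For 2), the chain $\eta=\eps_O-\eps_{O'}$ is the sum of the edges of $O$ that are reversed in $O'$. Choose $f$ so that $z=\eta-df$ has no boundary. Then $\langle z,z\rangle=\langle\eta,z\rangle$. On each edge $z(e)^2\ge\eta(e)z(e)$, with equality only if $z(e)\in\{0,\eta(e)\}$. So $z$ and $df$ partition the edges of $\eta$, and $z$ is as claimed. Reversing $z$ does not change the cyclic edges. Before and after the remaining edges are reversed, $f$ is monotone along directed paths, so no directed cycle uses an edge of $df$.
\end{proof}

We may therefore speak of the edges that are \emph{cyclic for} a divisor of degree $g-1$. A \emph{route} from $x$ to $y$ in $O$ is a set of directed edges whose sum has boundary $y-x$. Equivalently, it is an edge-disjoint union of a directed path from $x$ to $y$ and some directed cycles.

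\begin{lemma}\label{lem:route}
Let $O$ be an $x$-connected orientation representing $A$. An edge is cyclic for $A+x-y$ if and only if it lies in some, but not all, routes from $x$ to $y$.
\end{lemma}

\begin{proof}
Reverse a directed path $P$ from $x$ to $y$. Symmetric difference with $P$ is a bijection from the routes to the edge-disjoint unions of directed cycles in the new orientation.
\end{proof}

\begin{lemma}\label{lem:dim}
\leavevmode
\begin{enumerate}
\item Fix integers $n_1,\dots,n_m$ and linearly independent oriented cycles $\gamma_1,\dots,\gamma_m$. Consider the classes $B$ of degree $g-1$ such that each $\gamma_i$ is directed in some orientation representing $B_{n_i}$. They lie in countably many translates of a subtorus of dimension $g-m$.
\item Fix an oriented subgraph $F$ of a model of $\Gamma$, and orient each remaining edge $e$ from both ends toward an interior point $x_e$. As $(x_e)$ varies over a nonempty open set, the classes $D_O$ fill a set of dimension $g-\dim H_1(F,\R)$.
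\end{enumerate}
\end{lemma}

\begin{proof}
Up to translation, the Abel--Jacobi isomorphism \cite{MZ} sends $D_O$ to the orthogonal projection of $\eps_O$ to $H_1(\Gamma,\R)$, taken modulo $H_1(\Gamma,\Z)$. A cycle $\gamma$ is directed exactly when $\langle\eps_O,\gamma\rangle=|\gamma|/2$, which gives 1). In 2), the image of the derivative is spanned by the projections of the edges outside $F$. Their orthogonal complement in $H_1(\Gamma,\R)$ is $H_1(F,\R)$.
\end{proof}

\section{Submodularity on Ladders}\label{sec:submod}

In this section we compute all ranks on a chain of crossed ladders, deduce the transmission permutations, and prove Theorem \ref{thm:class}. Until Section \ref{ssec:class}, $(\Gamma,u,v)$ is such a chain, drawn with $u$ on the left.

The \emph{nodes} are the points $u_i,v_i$ and the ends of the rungs. The segments between nodes are \emph{strands}. Two crossing rungs are consecutive on both rails, so together with two rail strands they form a $4$-cycle, which we call a \emph{square}. The other rail strands come in pairs, one upper and one lower, and each pair separates $u$ from $v$. These pairs are the \emph{narrow gates}. A \emph{gate} is a narrow gate or a square. There are $g$ gates, numbered from left to right as in Figure \ref{fig}, and both neighbors of a square are narrow.

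Each node lies \emph{left} or \emph{right} of each narrow gate. For a square $t$, ``left of $t$'' means left of $t+1$, and ``right of $t$'' means right of $t-1$. Thus the nodes of a square count as lying on both sides of it.

\begin{defi}
Let $B$ have degree $g-1$. A gate is \emph{active} for $B$ if all its strands are cyclic for $B$. A \emph{$p\times q$ tableau for $B$} is a map $T:[p]\times[q]\to\{1,\dots,g\}$, strictly increasing in each variable, such that gate $T(a,b)$ is active for $B_{b-a}$ for all $(a,b)$.
\end{defi}

If one strand of a narrow gate is cyclic, so is the other. Every cycle is a square or contains a narrow gate, so $h(B)>0$ if and only if some gate is active for $B$. The main result of this section extends the tableau description of ranks on chains of cycles \cite{CDPR,Pfl17}.

\begin{theorem}\label{thm:tab}
Let $\deg B=g-1$ and $p,q\ge1$. Then $h(B+(p-q)v)\ge p$ if and only if there is a $p\times q$ tableau for $B$.
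\end{theorem}

\subsection{Rank Computations on Crossed Ladders}

A crossed ladder has no cut vertex at which to apply a gluing formula. The following lemma lets an active gate play that role.

\begin{lemma}\label{lem:shield}
Let $\deg A=g-1$, and let gate $t$ be active for $A$.
\begin{enumerate}
\item Let $t'>t$. Whether $t'$ is active for $A+v-x$ is the same for all nodes $x$ left of $t$.
\item Let $t'>t$ be active for $A+v-u$. For every node $w$, at least one of $t,t'$ is active for $A+v-w$.
\item If $t$ is the first active gate for $A$, there is a node $w$ left of $t$ such that none of $1,\dots,t$ is active for $A+v-w$.
\item If $t$ is narrow, it is not active for $A+v-u$.
\end{enumerate}
\end{lemma}

Each statement has a \emph{mirror} form, exchanging $u$ with $v$ and left with right. Since $A$ and $K-A$ have the same active gates, each also has a \emph{dual} form, in which the difference of points is subtracted from $A$ instead of added.

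\begin{proof}
Represent $A$ by a $v$-connected orientation $O$. Gate $t$ lies in a single strongly connected component $C$. Routes between nodes consist of whole strands. We first prove the following.

\smallskip
$(*)$ \emph{Let $c\ge t$ be narrow, let $x$ be a node left of $t$, and let $x'$ be a node left of $c$ that is reachable from $C$. Then any gate $t'\ge c$ that is active for $A+v-x$ is active for $A+v-x'$.}
\smallskip

A route from $v$ to $x$ uses exactly one strand $e$ of gate $c$, directed leftward. It contains a directed path from the head $y$ of $e$ to $x$. This path meets $C$: either $c=t$ and $y\in C$, or $y$ is right of $t$ while $x$ is left of $t$. Hence there is a simple directed path from $y$ to $x'$. That path stays left of $c$, since after leaving it could return only through $e$, revisiting $y$. Substituting it for the part of the route left of $c$ gives a route from $v$ to $x'$ that is unchanged on all gates $t'\ge c$. Now $(*)$ follows from Lemma \ref{lem:route}.

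1) Every node left of $t$ is reachable from $C$, because a directed path to it from $v$ must meet $C$. Apply $(*)$ with any narrow $c$ such that $t\le c\le t'$.

2) Suppose $t$ is not active for $A+v-w$. A directed path from $v$ to $w$ then meets $C$, since otherwise $C$ would survive its reversal. So $w$ is reachable from $C$. Put $A'=A+v-u$, for which $t'$ is active. Gate $t$ is active for $A'+u-v$ but not for $A'+u-w$, so by the mirror form of 1), $w$ is not right of $t'$. Thus $w$ is left of the narrow gate $c$, where $c=t'$ if $t'$ is narrow and $c=t'-1$ otherwise. Apply $(*)$ with $x=u$ and $x'=w$.

3) If $t$ is narrow, one of its strands points left and the other right. Let $w$ be the head of the former. A simple directed path from $v$ to $w$ ends with that strand. Reversing it makes both strands point right and changes nothing further left, so none of $1,\dots,t$ is active.

If $t$ is a square, let $w$ be a node shared by gates $t-1$ and $t$. No route from $v$ to $w$ uses gate $t-1$: its strands are not cyclic, and a path using them would leave $C$ and return to it. Left of $t-1$, every route is therefore a union of directed cycles of $O$, so gates $1,\dots,t-1$ remain inactive. Exactly one strand of the square points into $w$, and every route contains it. So $t$ is inactive as well.

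4) Every route from $v$ to $u$ contains the leftward strand of $t$.
\end{proof}

We will twice use a simple way of \emph{pasting} tableaux. Suppose $T'$ is defined on the boxes of $[p]\times[q]$ with $a\ge1$, and $T''$ on those with $b\ge1$. Suppose both are strictly increasing, with entries greater than $t$. Put $t$ in box $(0,0)$, and in every other box put the largest of the values of $T',T''$ defined there. The result is strictly increasing.

\begin{proof}[Proof of Theorem \ref{thm:tab}]
By Riemann--Roch and transposition, both conditions are unchanged when $(B,p,q)$ is replaced by $(K-B,q,p)$. We prove each implication by induction on $p+q$; the case $p=q=1$ was noted above.

\emph{Suppose that a tableau $T$ exists.} By the symmetry we may assume $p\ge2$. Fix a node $w$ and put $B'=B+v-w$. By (F1) and induction, it is enough to find a $(p-1)\times q$ tableau for $B'$.

Call $(a,b)\in[p-1]\times[q]$ \emph{blocked} if $T(a,b)$ is not active for $B'_{b-a}$. Let $U$ be the set of $(a',b')\in[p-1]\times[q]$ such that $a'\ge a$ and $b'\ge b$ for some blocked $(a,b)$. Define $T'(a',b')=T(a'+1,b')$ on $U$, and $T'=T$ elsewhere. Then $T'$ is strictly increasing, and its entries outside $U$ are active as required. It remains to show that $T(a'+1,b')$ is active for $B'_{b'-a'}$ when $(a',b')\in U$.

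If $w$ is left of $T(a',b')$, this is Lemma \ref{lem:shield}, part 1), for $A=B_{b'-a'}$. So assume otherwise. Then $w$ is right of every gate up to and including $T(a',b')$. Choose a blocked $(a,b)$ with $a\le a'$ and $b\le b'$.

If $a<a'$, then $w$ is right of $T(a+1,b)$, which is active for $A=B_{b-a-1}$. Gate $T(a,b)$ is active for $A+u-v=B_{b-a}$ but not for $A+u-w=B'_{b-a}$. This contradicts the mirror form of part 1). So $a=a'$.

If $b<b'$, we claim that $(a,b+1)$ is also blocked. Otherwise $T(a,b+1)$ is active for $A=B'_{b+1-a}$, and $w$ is right of it. Gate $T(a,b)$ is active for $A-u+w=B_{b-a}$ but not for $A-u+v=B'_{b-a}$. This contradicts the dual mirror form of part 1). Repeating the argument shows that $(a',b')$ is blocked, and part 2) for $A=B_{b'-a'}$ gives what we need.

\emph{Suppose that $h(B+(p-q)v)\ge p$.} Then $h(B)\ge\min\{p,q\}>0$, so $B$ has a first active gate $t$. If $p\ge2$, take $w$ as in Lemma \ref{lem:shield}, part 3), and put $B'=B+v-w$. Since $h(B'+(p-1-q)v)\ge p-1$, there is a $(p-1)\times q$ tableau $T'$ for $B'$. Index its rows by $1\le a\le p-1$, so that $T'(a,b)$ is active for $B'_{b-a+1}$. Its smallest entry is active for $B'$ and hence exceeds $t$. In particular, $w$ is left of every entry.

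We claim that $T'(a,b)$ is active for $B_{b-a}$. If $b\ge1$, the earlier gate $T'(a,b-1)$ is active for $A=B'_{b-a}$. The dual form of part 1) then lets us pass from $A-v+u=B'_{b-a+1}$ to $A-v+w=B_{b-a}$. If $b=0$, we use induction on $a$. An earlier gate is active for $A=B_{1-a}$, namely $t$ if $a=1$ and $T'(a-1,0)$ otherwise. Part 1) lets us pass from $A+v-w=B'_{1-a}$ to $A+v-u=B_{-a}$.

If $q\ge2$, the same argument for $K-B$ gives $T''$ on the boxes with $b\ge1$. Pasting yields a tableau for $B$.
\end{proof}

\subsection{Computing Transmission Permutations}

Fix $B$ of degree $g-1$. For a narrow gate $t$, let $S_t$ be the set of $n$ such that $t$ is active for $B_n$. For a square $t$, require in addition that neither $t-1$ nor $t+1$ is active for $B_n$.

No $S_t$ contains consecutive integers. For narrow gates this is Lemma \ref{lem:shield}, part 4). If $t$ is a square and $n\in S_t$, then the square is a directed cycle in every orientation representing $B_n$. A simple path from $v$ to $u$ uses some but not all of its strands, so reversing such a path shows that $n-1\notin S_t$.

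Define permutations $\pi_{g+1},\dots,\pi_1$ of $\Z$ as follows. Let $\pi_{g+1}$ be the identity. Obtain $\pi_t$ from $\pi_{t+1}$ by exchanging the values $n-1$ and $n$ for each $n\in S_t$ such that $\pi_{t+1}^{-1}(n-1)<\pi_{t+1}^{-1}(n)$. In the language of \cite{Pfl22,PS}, $\pi_1$ is a Demazure product with one factor for each gate.

\begin{theorem}\label{thm:perm}
Every divisor on a chain of crossed ladders is submodular. If $\deg B=g-1$, then $\tau_B(\ell)=\pi_1(\ell)+1$ for all $\ell$.
\end{theorem}

\begin{proof}
Call a tableau $T$ for $B_n$ \emph{reduced} if $n+b-a\in S_{T(a,b)}$ for every box. Any tableau can be made reduced by replacing each offending square with an adjacent active narrow gate. To see that the result is still strictly increasing, let $t<t'$ be entries in adjacent boxes, and choose a narrow $c$ with $t\le c\le t'$. The new entries are at most $c$ and at least $c$, respectively. They cannot both equal $c$, by Lemma \ref{lem:shield}, part 4).

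Put $s_t(n,m)=\#\{\ell\ge m:\pi_t(\ell)<n\}$. From the definition, $s_{g+1}(n,m)=\max\{0,n-m\}$, $s_t\ge s_{t+1}$, and
\[
s_t(n,m)=\begin{cases}
s_{t+1}(n,m)& n\notin S_t,\\
\min\{s_{t+1}(n-1,m)+1,\ s_{t+1}(n+1,m)\}& n\in S_t.
\end{cases}
\]
We claim that, for $p,q\ge0$, we have $s_t(n,n+q-p)\ge p$ if and only if $B_n$ has a reduced $p\times q$ tableau with entries at least $t$. Both statements hold if $pq=0$, and both fail if $pq>0$ and $t=g+1$. We proceed by descending induction on $t$.

If $n\notin S_t$, the corner entry cannot be $t$, and the claim reduces to the case $t+1$. If $n\in S_t$, the inequality says that $B_{n-1}$ has a reduced $(p-1)\times q$ tableau and $B_{n+1}$ has a reduced $p\times(q-1)$ tableau, both with entries greater than $t$. These paste to the required tableau for $B_n$. Conversely, they are obtained from such a tableau by deleting its first row or column.

Both $h(B+nu-mv)$ and $s_1(n,m)$ are at least $\max\{0,n-m\}$. The claim and Theorem \ref{thm:tab} for $B_n$ now show that they are equal, which is \eqref{eq:tau}. Every divisor is a twist of one of degree $g-1$, so all divisors are submodular.
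\end{proof}

\subsection{The Classification}\label{ssec:class}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The genus $0$ case is trivial, and Theorem \ref{thm:perm} shows that 3) implies 1).

Suppose 2) fails, so that a path $P$ from $u$ to $v$ is disjoint from a cycle $C$. Direct $P$ from $u$ to $v$ and $C$ cyclically. Lemma \ref{lem:dim} with $F=P\cup C$ gives a $(g-1)$-dimensional family of classes $A$ with $h(A)>0$ and $h(A+u-v)>0$. The effective classes of degree $g-2$ have dimension at most $g-2$, so we can choose $A$ with $h(A-v)=h(K-A-u)=0$. Then $D=A+u$ satisfies $h(D)+h(D-u-v)=1$ and $h(D-u)+h(D-v)\ge2$. So 1) fails.

Now assume 2). Since valences are at most $3$, the maximal $2$-connected subgraphs containing cycles are pairwise disjoint. Each one meets every path from $u$ to $v$, so they are linearly ordered, and each is entered at a fixed point $u_i$ and left at a fixed point $v_i$. The valence conditions imply that $u_i\ne v_i$ and that both have valence $2$ in the subgraph. We may therefore assume that $\Gamma$ is $2$-connected.

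Choose internally disjoint paths $P,Q$ from $u$ to $v$. Let $X$ be the closure of a component of $\Gamma\setminus(P\cup Q)$. It meets $P\cup Q$ only at leaves of $X$, which are interior points of $P$ or $Q$. By 2), $X$ contains no cycle. It cannot meet $P$ twice, since that would give a cycle disjoint from $Q$, and likewise it cannot meet $Q$ twice. As $\Gamma$ has no bridges, $X$ is a rung.

Suppose a rung $e$ crosses two rungs whose ends on $P$ both come after that of $e$. Following $P$, then $e$, then $Q$ gives a path from $u$ to $v$ that misses the cycle formed by those two rungs and the rail segments between them. The case where both come before is symmetric. If one comes before and one after, then the first of the three rungs crosses both of the others, which has been excluded. So each rung crosses at most one other.
\end{proof}

\section{General Transmission in Ladders}\label{sec:kgt}

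In this section we prove Theorem \ref{thm:ladders}. Here $\Gamma$ is a chain of ladders, so all gates are narrow. Let $Q_t$ be the cycle containing gate $t$ and no other gate, oriented rightward along its upper strand. The $Q_t$ form a basis of $H_1(\Gamma,\R)$, and every cycle is, up to sign, a sum of consecutive $Q_t$.

\subsection{Evenly Marked Ladders}

\begin{lemma}\label{lem:residue}
Suppose gate $t$ belongs to a piece $\Gamma_i$ that is evenly marked of order $k$. Then $ku_i\sim kv_i$. If $t$ is active for both $B_n$ and $B_m$, then $m\equiv n\pmod k$.
\end{lemma}

\begin{proof}
Even marking gives a function $f$ on $\Gamma_i$ with slope $\beta$ on the upper rail, $\alpha$ on the lower rail and $0$ on the rungs. It satisfies $\partial\,df=k(v_i-u_i)$.

Let $O,O'$ represent $B_n,B_m$. There is a rational function $\phi$ such that the integral chain $z=\eps_O-\eps_{O'}-d\phi$ has boundary $(m-n)(v-u)$. Restrict all chains to $\Gamma_i$. The orthogonal projection of $\eps_O-\eps_{O'}$ to $H_1(\Gamma_i,\R)$ is
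\[
y=z-\frac{m-n}{k}\,df=\sum_sy_sQ_s,\qquad\text{where}\quad y_s\equiv\frac{(n-m)\beta}{k}\pmod{\Z}\ \text{ for all } s.
\]
We claim that $|y_s|\le1$ for all $s$. If not, then after exchanging $O$ and $O'$ if necessary, $Y=\max_s y_s$ exceeds $1$. Let $\gamma$ be the sum of the $Q_s$ over a maximal run of consecutive indices with $y_s=Y$. Measured along $\gamma$, the chain $y$ has coefficient $Y>1$ on the rails and a positive integer coefficient on any rung. Hence $\langle\eps_O-\eps_{O'},\gamma\rangle=\langle y,\gamma\rangle>|\gamma|$. This is impossible, because $\eps_O-\eps_{O'}$ has coefficients in $\{0,\pm1\}$.

Both $O$ and $O'$ have a directed cycle through gate $t$, and reversing either one changes $y_t$ by $\pm1$. The claim applies to all four resulting pairs of orientations, and two of their values of $y_t$ differ by $2$. These values must be $1$ and $-1$. So $k$ divides $(n-m)\beta$, and hence $n-m$.
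\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladders}, part 1)]
By Lemma \ref{lem:residue}, $ku\sim kv$, and each $S_t$ is empty or a single residue class modulo $k$. Therefore $\inv_k(\pi_t)\le\inv_k(\pi_{t+1})+1$. Theorem \ref{thm:perm} gives $\inv_k(\tau_B)\le g$ when $\deg B=g-1$. Twisting a divisor only composes its permutation with translations, so the bound holds in every degree.
\end{proof}

\subsection{Generic Ladders}

Let $p=r+1$ and $q=g-d+r$. There is nothing to prove about $W^r_d$ unless $q\ge1$. In that case Theorem \ref{thm:tab} identifies $W^r_d$ with the set of classes $B$ that have a $p\times q$ tableau. Given such a tableau $T$ and a box $x=(a,b)$, put $n_x=b-a$. Choose a cycle $\gamma_x$ through gate $T(x)$ that is directed in an orientation representing $B_{n_x}$. Lemma \ref{lem:dim} and (F4) give the following criterion.

\begin{lemma}\label{lem:crit}
Suppose that, whenever $B$ has a $p\times q$ tableau, the tableau and cycles can be chosen so that the $pq$ cycles $\gamma_x$ are linearly independent. Then $\Gamma$ is strongly Brill--Noether general.\qed
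\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ladders}, part 2)]
Represent each $B_n$ by a $u$-connected orientation $O_n$, and choose $\gamma_x$ directed in $O_{n_x}$. Reversing a path from $u$ to $v$ in $O_n$ gives a representative of $B_{n+1}$. So Lemma \ref{lem:or} yields
\[
\eps_{O_n}-\eps_{O_0}=z_n+d\phi_n,
\]
where $z_n$ is integral, $\partial z_n=n(u-v)$, and $|z_n(e)|\le2|n|$ on every strand $e$. Since $\gamma_x$ is directed, $\langle\eps_{O_0}+z_{n_x},\gamma_x\rangle=|\gamma_x|/2$.

Suppose the cycles satisfy a nontrivial relation $\sum c_x\gamma_x=0$. Take one of minimal support, with coprime integer coefficients. Then
\begin{equation}\label{eq:hyp}
\sum_xc_x\Bigl(\tfrac12|\gamma_x|-\langle z_{n_x},\gamma_x\rangle\Bigr)=0.
\end{equation}
The left side is a rational linear form in the strand lengths. Only finitely many forms can arise, since $p,q\le g$. It suffices to show that none of them is identically zero.

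Write $\gamma_x=\sum_t\gamma_x^tQ_t$. The rightward coefficients of $z_n$ on the two strands of a gate add up to $-n$. So in \eqref{eq:hyp}, the coefficient of $\ell_t^+$ minus that of $\ell_t^-$ is $\sum_xc_xn_x\gamma_x^t$. If the form vanishes identically, then $\sum c_xn_x\gamma_x=0$. By minimality, $n_x$ is constant on the support of the relation.

But the cycles on a single diagonal are independent. Indeed, gate $T(a+1,b)$ lies strictly between $T(a,b)$ and $T(a+1,b+1)$, and it is inactive for $B_{b-a}$ by Lemma \ref{lem:shield}, part 4). So these cycles contain pairwise disjoint sets of gates.
\end{proof}

\section{Chains of Mixed Torsion Orders}

We now prove Theorems \ref{thm:chain} and \ref{thm:sharp}. The idea for the first is to count the boxes of a Young diagram one diagonal at a time, which avoids permutations altogether.

\subsection{Thinness from $k$-general transmission}

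The following is a version of the inequality of Diaconis and Graham \cite{DG} between the displacement of a permutation and its number of inversions.

\begin{lemma}\label{lem:thin}
A twice-marked graph with $k$-general transmission is $k$-thin.
\end{lemma}

\begin{proof}
Let $\deg B=g-1$ and $\tau=\tau_B$. By \eqref{eq:tau}, $h(B_n)$ counts the $\ell$ with $\tau(\ell)\le n\le\ell$. Since $\tau(\ell+k)=\tau(\ell)+k$,
\[
\sum_{n\in[k]}h(B_n)=\sum_{\ell\in[k]}\max\{0,\ \ell-\tau(\ell)+1\}.
\]
Put $D=B+\tau(\ell)u-\ell v$. By \eqref{eq:tau}, $h(D)\ge1$, and the number of inversions $(m,\ell)$ with $m<\ell$ is
\[
h(K-D)=h(D)+\ell-\tau(\ell)\ge\ell-\tau(\ell)+1.
\]
So the sum is at most $\inv_k(\tau)\le g$.
\end{proof}

\subsection{Gluing thin graphs}

For $\deg B=g-1$, the number of boxes of $\lambda(B,v)$ on the diagonal $b-a=n$ is
\[
d_n(B,v)=h(B-nv)-\max\{0,-n\}.
\]
The next statement contains \cite[Theorem 6.6]{PS} and removes its submodularity hypothesis, as proposed in \cite[Remark 6.7]{PS}.

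\begin{prop}\label{prop:glue}
Let $(\Gamma_1,v_1)$ be Brill--Noether general, and let $(\Gamma_2,u_2,v_2)$ be $k$-thin with $k>g_1+g_2$. Then gluing $v_1$ to $u_2$ gives a Brill--Noether general marked graph $(\Gamma,v_2)$.
\end{prop}

\begin{proof}
Write a divisor of degree $g-1$ as $B=B^1+v_1+B^2$, where $B^i$ has degree $g_i-1$ on $\Gamma_i$. Then $B-nv_2=(B^1-nv_1)+v_1+B^2_n$, so (F2) gives
\[
d_n(B,v_2)\le d_n(B^1,v_1)+h(B^2_n).
\]
If $\lambda(B,v_2)$ has more than $g$ boxes, it contains a partition with exactly $g+1\le k$ boxes. That partition occupies at most $k$ consecutive diagonals. Summing over them gives $g+1\le g_1+g_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Part 1) follows from Proposition \ref{prop:glue} by induction, starting from a point. Thinness is symmetric in $u$ and $v$, so the mirror statement holds too.

For 2), assume $g\ge1$, and let $j$ be the least index with $g_1+\dots+g_j>g/2$. Then $\kappa_i=g_1+\dots+g_i$ for $i<j$, and $\kappa_i=g_i+\dots+g_N$ for $i>j$. Let $L$ and $R$ be the subchains before and after $\Gamma_j$. If $g_j+\dots+g_N>g/2$, then $\kappa_j=\lceil g/2\rceil$, and we put $M=\Gamma_j$. Otherwise $\kappa_j=g_j+\dots+g_N$; in this case we include $\Gamma_j$ in $R$ and let $M$ be a point, which is $k$-thin for every $k$.

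In either case $\Gamma$ is a chain $L,M,R$ in which $(M,x,y)$ is $k$-thin for some $k$ with $2k-1>g$. By part 1), $(L,x)$ and $(R,y)$ are Brill--Noether general.

Suppose $\Gamma$ is not general. Then some divisor $D$ has $pq>g$, where $p=h(D)$ and $q=h(K-D)$. Since $h(K)=g$, both $p$ and $q$ are at least $2$. Write
\[
D=B^L+x+B^M+y+B^R+(p-q)y,
\]
where each of $B^L,B^M,B^R$ has degree one less than the genus of its piece. For every $n$, (F2) gives
\[
p\le h(B^L-nx)+h(B^M+nx-ny)+h(B^R+(n+p-q)y).
\]
Equivalently,
\[
p-\max\{0,-n\}-\max\{0,n+p-q\}\ \le\ d_n(B^L,x)+h(B^M_n)+d_{q-p-n}(B^R,y).
\]
For $-p<n<q$, the left side is the number of boxes of $[p]\times[q]$ on diagonal $n$. The sum of the right side over at most $k$ consecutive values of $n$ is at most $g$. If the rectangle has at most $k$ diagonals, we conclude that $pq\le g$. Otherwise its first diagonal has one box and the next $k-1$ have at least two each, so $2k-1\le g$. Both conclusions are false.
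\end{proof}

\begin{example}\label{eg:triple}
Let $\theta$ be the finite theta graph with strands of lengths $1,m,m$, marked at its two trivalent vertices. It does not have $k$-general transmission for any $k$ \cite[Section 4]{PS}, but it is $(m+2)$-thin.

Indeed, by \cite[Proposition 2.14]{PS} its Jacobian is $\Z^3/\langle(1,1,1),(1,-m,0),(1,0,-m)\rangle$, of order $m(m+2)$. Here a vertex $w$ at distance $i$ from $u$ along a strand gives the class $w-u$ equal to $i$ times the corresponding basis vector. The quotient by $v-u=(1,0,0)$ is $\Z/m$, so $v-u$ has order $m+2$. The $2m$ vertices map two-to-one onto this quotient. Thus at most two of $B_0,\dots,B_{m+1}$ are effective classes, and each has $h\le1$.

By Theorem \ref{thm:chain}, a chain of $m$ copies of $\theta$ is Brill--Noether general of genus $2m$. Appending a cycle of length $2$ gives an example of genus $2m+1$. These graphs are $3$-edge-connected once bivalent vertices are suppressed. The even genus examples have the shape for which \cite{MT} determined the generic gonality; here generality holds in every rank.
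\end{example}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
1) Put $k=k_i$. Let $L$ and $R$ be the subchains before and after $\Gamma_i$, of genera $g_L$ and $g_R$. On $\Gamma_i$, summing the submodular inequalities over a $k\times k$ square of twists gives
\[
h(ku_i)+h(-kv_i)\ge h(0)+h(ku_i-kv_i)=2,
\]
so $ku_i$ has rank at least $1$. Suppose $E_L$ and $E_R$ are effective, and that $ku_i+E_L$ and $kv_i+E_R$ have rank at least $1$ on $L$ and $R$. Since $ku_i\sim kv_i$, the divisor $D=ku_i+E_L+E_R$ then has rank at least $1$ on $\Gamma$.

By Riemann--Roch, we may take any $E_L$ and $E_R$ of degrees $e_L=\max\{0,g_L+1-k\}$ and $e_R=\max\{0,g_R+1-k\}$. These degrees are at most $g_L$ and $g_R$, and the Jacobian of $\Gamma$ is the product of those of the pieces. So for $d=k+e_L+e_R$,
\[
\dim W^1_d-\rho(g,1,d)\ \ge\ \delta:=g+2-2k-e_L-e_R.
\]
According to which of $e_L,e_R$ are positive, $\delta$ equals $g+2-2k$ (neither), $g_i+g_R+1-k$ (only $e_L$), $g_L+g_i+1-k$ (only $e_R$), or $g_i$ (both). Each of these is positive when $k\le\kappa_i$. So $\Gamma$ is not strongly general.

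If $e_L>0$, apply (F3) on $(L,u_i)$ to the partition $(s+k-1,s)$, where $s=\lfloor e_L/2\rfloor$. This gives a divisor of degree $g_L+1-s$ and rank at least $1$ that is equivalent to $ku_i+E_L$ with $E_L$ effective. So we may instead take $\deg E_L=\lceil e_L/2\rceil$, and likewise $\deg E_R=\lceil e_R/2\rceil$. Then $\rho(g,1,\deg D)=\omega-\delta$, where $\omega$ is the number of odd integers among $e_L,e_R$.

We have $\omega\le\delta$ unless $g_i=1$ and $e_L,e_R$ are both positive, and in that case $k\le\min\{g_L,g_R\}<\kappa_i$. Under the extra hypotheses, $\rho(g,1,\deg D)$ is therefore nonpositive and odd, hence negative.

2) Assume $k_i>\kappa_i$ for all $i$. We verify the hypothesis of Lemma \ref{lem:crit}. Among the $p\times q$ tableaux for $B$, choose $T$ with the smallest sum of entries. If $T(a,b)>1$, then gate $T(a,b)-1$ is inactive for $B_{b-a}$. Otherwise, by Lemma \ref{lem:shield}, part 4), it could not occur in an adjacent box, and we could decrease $T(a,b)$. So $T(x)$ is the first gate of $\gamma_x$, and the cycles are independent provided that the entries of $T$ are distinct.

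That is now a question about displacement tableaux, as in \cite[Theorem 1.1]{Pfl17}. Note that $k_i>\min\{t,g+1-t\}$ for every gate $t$ of $\Gamma_i$. Suppose some entry is repeated, and let $t$ be the smallest one, a gate of $\Gamma_i$. It occurs at $(a,b)$ and $(a',b')$ with $a<a'$ and $b>b'$. By Lemma \ref{lem:residue}, $(a'-a)+(b-b')\ge k_i$. The path of boxes from $(a,b)$ to $(a',b')$ with its corner at $(a,b')$ thus has at least $k_i-1$ interior boxes. Their entries are less than $t$, hence distinct. So $t\ge k_i$, which forces $t>(g+1)/2$. Symmetrically, the largest repeated entry is less than $(g+1)/2$. This is a contradiction.
\end{proof}

\section{Strongly General Graphs Have Bounded Treewidth}

Lim, Payne and Potashnik \cite{LPP} found an open set of metric graphs of genus $4$ on which $W^1_3$ has excess dimension. The following obstruction is in the same spirit, but holds for every choice of edge lengths.

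\begin{prop}\label{prop:obs}
Suppose $\Gamma$ contains pairwise disjoint cycles $Z,C_1,C_2,C_3$ and six pairwise disjoint paths, two from each $C_i$ to $Z$, that meet these cycles only at their ends. Then
\[
\dim W^1_{g-1}\ge g-3>\rho(g,1,g-1).
\]
\end{prop}

\begin{proof}
Let $F=C_1\cup C_2\cup C_3$, with each cycle directed. Choose a model in which no edge outside $F$ has both ends on $F$, and consider the orientations $O$ of Lemma \ref{lem:dim}, part 2). The \emph{cost} of a walk $P$ is the length that it travels against $O$, namely $|P|/2-\langle\eps_O,P\rangle$. For small $\delta>0$, we can choose the points $x_e$ so that:
\begin{enumerate}[label=(\alph*)]
\item traversing an edge with exactly one end on $F$, in either direction, costs more than $\delta$;
\item any point of $F$ can be reached from any other at cost less than $3\delta$.
\end{enumerate}
To do so, choose a direction around $Z$, and for each $i$ direct one path toward $C_i$ and the other away from it. In these directions, let the six path edges that touch $F$ cost slightly more than $\delta$, and let the other edges of $Z$ and of the paths cost almost nothing. Put the remaining $x_e$ at midpoints. Conditions (a) and (b) are open, so they hold for a $(g-3)$-dimensional family of classes $A=D_O$. We show that each has rank at least $1$.

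A path that runs from one $C_i$ through a second to the third costs more than $4\delta$, by (a). By (b), no cheapest path between two points meets all three cycles.

Let $x,y$ be any points, and represent $A$ by an $x$-connected orientation $O'$. The only directed cycles of $O$ are the $C_i$. By Lemma \ref{lem:or}, after reversing some of the $C_i$ in $O'$ we have $\eps_O-\eps_{O'}=df$. So the costs of a walk in $O$ and in $O'$ differ by an amount that depends only on its ends. A directed path from $x$ to $y$ in $O'$ is therefore a cheapest path for $O$, and it misses some $C_i$. Reversing it shows that $h(A+x-y)>0$.

By Riemann--Roch, $h(K-A+y-x)>0$ for all $x$, so $h(K-A+y)\ge2$. Hence $h(A-y)\ge1$ for all $y$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tw}]
Let $H$ be a simple planar graph of maximum valence $3$ consisting of four cycles and six paths as in Proposition \ref{prop:obs}. One is obtained by attaching the two paths from each $C_i$ at consecutive points of $Z$. No model of a strongly general graph contains a subdivision of $H$. Since $H$ has maximum valence $3$, no such model has $H$ as a minor. By the theorem of Robertson and Seymour \cite{RS}, graphs that exclude a fixed planar minor have bounded treewidth.
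\end{proof}

\end{document}
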